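# Uniqueness and two-sided temperature bounds for a singular phase field system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional phase field system of Bonetti, Colli, Fabrizio and Gilardi, which couples an Allen–Cahn equation with an entropy balance containing logarithmic diffusion and a temperature-dependent source. Uniqueness was known for bounded solutions and Lipschitz sources. We prove uniqueness and Hölder continuous dependence for all weak solutions under a one-sided Lipschitz condition, so that singular sources are allowed. We also show that the temperature stays away from zero at positive times. Existence and the upper bound are extended to nonmonotone singular sources and to square integrable initial temperatures. Examples show the limits of these results.

## 1. Introduction

This paper concerns phase transitions in a rigid body $\Omega\subset\mathbb R^3$, described by the absolute temperature $\theta$ and an order parameter $\chi$. The energy balance is replaced by an entropy balance, following an approach developed in [4].

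**The model.** With all physical constants equal to one, the system proposed by Bonetti, Colli, Fabrizio and Gilardi [3] is
$$\partial_t(\theta-G(\chi))-\Delta\ln\theta=R(x,t,\theta),\qquad \partial_t\chi-\Delta\chi+F'(\chi)+G'(\chi)\theta=0 .$$
It is complemented by a Dirichlet condition for $\theta$, a homogeneous Neumann condition for $\chi$, and initial conditions. The quantity $\theta-G(\chi)$ is the entropy, and $F,G$ determine the type of transition. Since $R$ is a heat source divided by $\theta$, it may be singular at $\theta=0$. The model case in [3] is
$$R(x,t,\theta)=\frac{R_1(x,t)}{\theta^2}+R_2(x,t),\qquad R_1\ge0. \tag{1.1}$$

**Earlier results.** In [3] the source has the form $R=\pi-\beta$, where $\pi$ grows at most linearly and $\beta$ is nondecreasing in $\theta$ and satisfies $|\nabla_x\beta|+|\partial_t\beta|\le c(1+|\beta|)$. The initial temperature lies between two positive constants. That paper establishes existence, an upper bound for $\theta$, and uniqueness of bounded solutions when $R$ is globally Lipschitz in $\theta$. Its authors point out that the last result excludes (1.1). From below, they obtain only $\theta>0$ almost everywhere.

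We know of no later work that removes these restrictions. The papers [6, 7] prove existence for entropy systems with the logarithm under the time derivative. Weak–strong uniqueness for other nonisothermal models is studied in [5, 12]. Schimperna, Segatti and Zelik [14] obtain two-sided temperature bounds for the Penrose–Fife system with linear coupling and no source. There the same function $-1/\theta$ is diffused and drives the phase equation, a structure which is absent here.

**The new results.** We improve each of the three theorems of [3] and add a lower bound.

- Uniqueness holds among all weak solutions, bounded or not, if $R$ is one-sided Lipschitz. This covers (1.1), and every singular term $\beta$ admitted in [3].
- The temperature is bounded away from zero at positive times if the sink belongs to $L^\infty(0,T;L^q(\Omega))$ with $q>3/2$. Neither exponent can be lowered.
- Existence requires no monotonicity of $R$ and no regularity in $(x,t)$. The initial temperature can be any nonnegative function in $L^2(\Omega)$.
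- Such a temperature becomes bounded instantly. If it is bounded initially, the bound holds up to $t=0$.

**The methods.** A monotone source is well behaved in $L^1$, and we estimate the difference of two temperatures in that space by the classical duality method (see [2]). The coupling then requires maximal regularity in $L^1$, which fails. We show that the loss is only logarithmic and close the estimate with Osgood's argument, as Yudovich [17] did for the Euler equations. For the lower bound, the main step is to move $\partial_tG(\chi)$ inside the Laplacian and work with $\ln\theta+G(\chi)$. Both pointwise bounds end with a De Giorgi iteration [11]. Smoothing for logarithmic diffusion without coupling is classical [16], and our scale-invariant control of $\nabla\chi$ near $t=0$ is in the spirit of [10].

**Plan of the paper.** Section 2 contains the assumptions and statements. Section 3 introduces approximating problems and a chain rule. Sections 4–7 deal with existence, boundedness, strict positivity and uniqueness. Section 8 collects the counterexamples.

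## 2. Main results

Let $\Omega\subset\mathbb R^3$ be a bounded domain with boundary $\Gamma$ of class $C^2$, and let $T>0$. We put $Q_t:=\Omega\times(0,t)$, $Q:=Q_T$, and
$$H:=L^2(\Omega),\quad V:=H^1(\Omega),\quad V_0:=H^1_0(\Omega),\quad W:=\{v\in H^2(\Omega):\partial_nv=0\}.$$
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $[r]_a^b:=\max\{a,\min\{r,b\}\}$. As in [3], we assume that
$$0<\theta_*\le1\le\theta^*,\qquad \chi_*<\chi^*, \tag{2.1}$$
$$\begin{gathered}F,G\in C^2(\mathbb R),\quad \inf F>-\infty,\quad G\ge0,\\ F',G'\le0\ \text{ in }(-\infty,\chi_*),\qquad F',G'\ge0\ \text{ in }(\chi^*,+\infty).\end{gathered} \tag{2.2}$$
The source $R:Q\times(0,+\infty)\to\mathbb R$ is a Carathéodory function such that
$$\gamma_\delta:=\sup_{\delta\le r\le1/\delta}|R(\cdot,\cdot,r)|\in L^2(Q)\quad\text{for every }\delta\in(0,1), \tag{2.3}$$
$$R(\cdot,\cdot,r)\le\lambda r+\pi_0\ \text{ for }r\ge\theta^*,\qquad R(\cdot,\cdot,r)\ge-\pi_1\ \text{ for }r\le\theta_*, \tag{2.4}$$
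with a constant $\lambda\ge0$ and nonnegative $\pi_0,\pi_1\in L^2(Q)$. We abbreviate $R(x,t,\theta(x,t))$ to $R(\theta)$. The data satisfy
$$\theta_\Gamma\in L^2(0,T;H^{1/2}(\Gamma))\cap H^1(0,T;H^{-1/2}(\Gamma)),\qquad\theta_*\le\theta_\Gamma\le\theta^*, \tag{2.5}$$
$$\theta_0\in H,\quad\theta_0\ge0,\qquad\chi_0\in V,\quad\chi_*\le\chi_0\le\chi^*. \tag{2.6}$$

**Remark 2.1.** The sources of [3] satisfy (2.3)–(2.4). Indeed, there $|\pi|\le\lambda|r|+\pi_0$, while $\beta$ has the sign of $r-1$ and is bounded for $r$ in compact subsets of $(0,+\infty)$. In (1.1) we only need $R_1,R_2\in L^2(Q)$ and $R_1\ge0$, whereas [3] requires $R_1$ to be Lipschitz with $|\nabla R_1|+|\partial_tR_1|\le cR_1$.

A *solution* is a pair $(\theta,\chi)$ such that
$$\theta\in L^\infty(0,T;H),\quad\theta>0\text{ a.e.},\quad\ln\theta\in L^2(0,T;V),\quad R(\theta)\in L^1(Q), \tag{2.7}$$
$$\chi\in L^2(0,T;W)\cap H^1(0,T;H),\qquad\chi_*\le\chi\le\chi^*, \tag{2.8}$$
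$$\partial_t(\theta-G(\chi))-\Delta\ln\theta=R(\theta)\quad\text{in }\mathcal D'(Q), \tag{2.9}$$
$$\partial_t\chi-\Delta\chi+F'(\chi)+G'(\chi)\theta=0\quad\text{a.e. in }Q, \tag{2.10}$$
$$\ln\theta=\ln\theta_\Gamma\ \text{ on }\Gamma\times(0,T),\qquad\theta(0)=\theta_0,\qquad\chi(0)=\chi_0. \tag{2.11}$$
This class contains the solutions considered in [3].

To interpret the initial condition, suppose that
$$z\in L^\infty(0,T;H),\quad v\in L^2(0,T;V),\quad f\in L^1(Q),\qquad\partial_tz-\Delta v=f. \tag{2.12}$$
Then $\partial_tz\in L^1(0,T;H^{-2}(\Omega))$, so $z$ has a weakly continuous representative in $H$, which we always use. By density,
$$\int_\Omega z(t)\varphi(t)-\int_\Omega z(0)\varphi(0)=\int_{Q_t}(z\,\partial_t\varphi-\nabla v\cdot\nabla\varphi+f\varphi) \tag{2.13}$$
for every $t$ and every $\varphi\in H^1(0,T;H)\cap L^2(0,T;V_0)\cap L^\infty(Q)$.

**Theorem 2.2.** *Under (2.1)–(2.6), problem (2.7)–(2.11) has a solution.*

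We call a pair of exponents $p,q\in(1,\infty]$ *subcritical* if $\frac1p+\frac3{2q}<1$.

**Theorem 2.3.** *Assume (2.1)–(2.6) and*
$$\pi_0\in L^p(0,T;L^q(\Omega))\quad\text{for a subcritical pair with }q\ge2. \tag{2.14}$$
*Then every solution satisfies $\theta(x,t)\le Ct^{-\nu}$ a.e. in $Q$, for some $C,\nu>0$. If $\theta_0\in L^\infty(\Omega)$, then $\theta\in L^\infty(Q)$.*

The hypothesis in [3] is the case $p=q>5/2$. The proof given there uses $\partial_t\chi\in L^4(Q)$, which needs $\chi_0\in W^{3/2,4}(\Omega)$ and so does not follow from (2.6). Our argument avoids this step.

**Theorem 2.4.** *Assume (2.1)–(2.6) and*
$$\pi_1\in L^\infty(0,T;L^q(\Omega))\quad\text{for some }q>3/2. \tag{2.15}$$
*Then every solution satisfies $1/\theta\in L^\infty(\Omega\times(\tau,T))$ for all $\tau\in(0,T)$. If $1/\theta_0\in L^\infty(\Omega)$ and $\chi_0\in W$, then $1/\theta\in L^\infty(Q)$.*

For uniqueness, we consider an interval $I\subset(0,+\infty)$ and the condition
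$$R(x,t,r)-R(x,t,s)\le\ell(t)(r-s)\quad\text{for }r,s\in I,\ r>s,\qquad0\le\ell\in L^1(0,T). \tag{2.16}$$

**Theorem 2.5.** *Assume (2.1)–(2.5) and (2.16). For $i=1,2$, let $(\theta_i,\chi_i)$ be a solution with initial data $(\theta_{0,i},\chi_{0,i})$ as in (2.6), and with $\theta_i\in I$ a.e. Then*
$$\sup_{0\le t\le T}\big(\|(\theta_1-\theta_2)(t)\|_1+\|(\chi_1-\chi_2)(t)\|_V\big)\le C\big(\|\theta_{0,1}-\theta_{0,2}\|_1+\|\chi_{0,1}-\chi_{0,2}\|_V\big)^\sigma .$$
*The constants $C>0$ and $\sigma\in(0,1)$ depend on the initial data only through a bound for their norms in $H\times V$.*

These theorems immediately give the following.

**Corollary 2.6.** *Under (2.1)–(2.6), there is exactly one solution in each of the following cases.*

*(i) Condition (2.16) holds with $I=(0,+\infty)$. This includes (1.1), and $R=\pi-\beta$ with $\pi$ Lipschitz and $\beta$ nondecreasing in the temperature.*

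*(ii) Condition (2.16) holds on every compact interval $I\subset(0,+\infty)$, (2.14)–(2.15) hold, $\ln\theta_0\in L^\infty(\Omega)$, and $\chi_0\in W$. In this case $\ln\theta\in L^\infty(Q)$.*

We use standard properties of the Neumann heat semigroup $S(t)$; see [8, Section 2.4] and [13, Section 3.1]. For $0<t\le T$,
$$\|S(t)v\|_2\le ct^{-\frac32(\frac1q-\frac12)}\|v\|_q\qquad(1\le q\le2), \tag{2.17}$$
$$t^{1/2}\|\nabla S(t)v\|_q+t\|\Delta S(t)v\|_q\le c\|v\|_q\qquad(q=2,\infty). \tag{2.18}$$
We also use maximal regularity in Hilbert spaces [9]: for $1<p<\infty$, the map $g\mapsto\partial_t\int_0^tS(t-s)g(s)\,ds$ is bounded on $L^p(0,T;H)$.

The letter $c$ denotes constants that depend on $\Omega$, $T$, $F$, $G$ and on bounds for the quantities in the assumptions in force. They never depend on the truncation parameters $m$ and $n$.

## 3. Approximating problems

Our starting point is the existence theorem of [3, Section 2], of which we need only the case $\beta=0$.

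**Proposition 3.1** ([3]). *Assume (2.1), (2.2), (2.5), (2.6), and let $\theta_0$ lie between two positive constants. Let $R$ be a Carathéodory function on $Q\times\mathbb R$ whose modulus is bounded by a function in $L^2(Q)$. Then (2.7)–(2.11) has a solution.*

For integers $n>\max\{\theta^*,1/\theta_*\}$, set
$$R_n(x,t,r):=R(x,t,[r]_{1/n}^n),\qquad\theta_{0,n}:=[\theta_0]_{1/n}^n .$$
Since $|R_n|\le\gamma_{1/n}$, Proposition 3.1 gives a solution $(\theta_n,\chi_n)$ for these data. The sources $R_n$ satisfy (2.3)–(2.4) with the same bounds $\gamma_\delta,\lambda,\pi_0,\pi_1$.

All our estimates must apply to arbitrary weak solutions. They rest on the following weighted version of the convexity argument of Alt and Luckhaus [1].

**Lemma 3.2.** *Assume (2.12). Let $j\in C^1(\mathbb R)$ be convex with $j'$ bounded, let $\eta\ge0$ be Lipschitz on $\overline Q$, and let $\omega\in H^1(0,T;H)$ lie between two positive constants. Put $y:=z/\omega$ and suppose that $j'(y)\in L^2(0,T;V_0)$. Then, for a.e. $t$,*
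$$\begin{aligned}&\int_\Omega(\eta\omega j(y))(t)+\int_{Q_t}\nabla v\cdot\nabla(\eta j'(y))\\&\quad\le\int_\Omega(\eta\omega j(y))(0)+\int_{Q_t}\Big(\eta fj'(y)+\partial_t\eta\;\omega j(y)+\eta\,\partial_t\omega\,\big(j(y)-yj'(y)\big)\Big).\end{aligned}$$

*Proof.* For negative times, extend $z,\eta,\omega$ by their initial values and $v,f$ by zero. Omitting $x$, set $J(t,r):=\eta(t)\omega(t)j(r/\omega(t))$ and $\zeta:=\eta j'(y)$. Convexity in $r$ gives
$$J(s,z(s))-J(s-h,z(s-h))\le\zeta(s)\big(z(s)-z(s-h)\big)+h\int_0^1J_t(s-\kappa h,z(s-h))\,d\kappa .$$
Let $v_h(s),f_h(s)$ be the averages of $v,f$ over $(s-h,s)$. We use (2.13) between $s-h$ and $s$ with the time-independent test function $\zeta(s)$, and then integrate in $s$. This yields
$$\begin{aligned}&\frac1h\int_{t-h}^t\!\int_\Omega J(s,z(s))\,ds-\int_\Omega J(0,z(0))\\&\quad\le\int_{Q_t}(f_h\zeta-\nabla v_h\cdot\nabla\zeta)+\int_0^1\!\int_{Q_t}J_t(s-\kappa h,z(s-h))\,dx\,ds\,d\kappa .\end{aligned}$$
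As $h\to0$, we have $f_h\to f$ in $L^1(Q)$ and $v_h\to v$ in $L^2(0,T;V)$. Moreover, $J_t$ is a linear combination of $\partial_t\eta,\partial_t\omega\in L^2(Q)$, with coefficients that are continuous in $(\eta,\omega,r)$ and grow at most linearly in $r$. Since translations are continuous in $L^2(Q)$, the last integral converges to $\int_{Q_t}J_t(s,z(s))$. The assertion follows at the Lebesgue points of $s\mapsto\int_\Omega J(s,z(s))$. ∎

## 4. Existence

We first estimate an arbitrary solution. From now on $u:=\ln\theta$, so that
$$\partial_t\theta-\Delta u=R(\theta)+\partial_tG(\chi),\qquad|\partial_tG(\chi)|\le c|\partial_t\chi|. \tag{4.1}$$

**First a priori estimate.** The linear theory applied to (2.10) gives
$$\|\partial_t\chi\|^2_{L^2(Q_t)}+\|\chi\|^2_{L^2(0,t;W)}\le c+c\int_{Q_t}\theta^2 .$$
Apply Lemma 3.2 to (4.1) with $\eta=\omega=1$, $j(0)=0$ and $j'(r)=[r-\theta^*]_0^m$. The function $j'(\theta)$ is a nondecreasing Lipschitz function of $u$ and vanishes on $\Gamma$. Hence it is admissible and the gradient term is nonnegative. Using (2.4) and letting $m\to\infty$, we get
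$$\tfrac12\|(\theta(t)-\theta^*)^+\|_2^2\le c+\int_{Q_t}(\lambda\theta+\pi_0+c|\partial_t\chi|)\,\theta\le c+c\int_{Q_t}\theta^2 .$$
By the Gronwall lemma,
$$\|\theta\|_{L^\infty(0,T;H)}+\|\chi\|_{H^1(0,T;H)\cap L^2(0,T;W)}\le c. \tag{4.2}$$

**Second a priori estimate.** Let $\theta_{\mathcal H}$ be the harmonic extension of $\theta_\Gamma$. By (2.5), it belongs to $L^2(0,T;V)\cap H^1(0,T;H)$ and lies in $[\theta_*,\theta^*]$ (see [3, Section 3]). Put $w:=u-\ln\theta_{\mathcal H}\in L^2(0,T;V_0)$. By (2.3)–(2.4),
$$R(\theta)\operatorname{sign}w\le\gamma:=\lambda\theta+\pi_0+\pi_1+\sup_{\theta_*\le r\le\theta^*}|R(\cdot,\cdot,r)| ,$$
and $\gamma$ is bounded in $L^2(Q)$. Consequently $w_m:=[w]_{-m}^m$ satisfies $-R(\theta)w_m\ge|R(\theta)||w_m|-2\gamma|w|$.

Use Lemma 3.2 with $\eta=1$, $\omega=\theta_{\mathcal H}$, $j(1)=0$ and $j'(r)=\ln[r]_{e^{-m}}^{e^m}$. Then $j'(\theta/\omega)=w_m$. For $r\ge0$ we have $0\le j(r)\le(r-1)^2$ and $|j(r)-rj'(r)|\le1+r$. Letting $m\to\infty$ gives
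$$\int_Q\nabla u\cdot\nabla w+\int_Q|R(\theta)||w|\le c+\int_Q(2\gamma+c|\partial_t\chi|)|w|+c\int_Q|\partial_t\theta_{\mathcal H}|(1+\theta).$$
The Young and Poincaré inequalities now yield
$$\|u\|_{L^2(0,T;V)}+\int_Q|R(\theta)||w|\le c. \tag{4.3}$$

**Consequences.** Truncating $\theta$ from above shows that $\nabla\theta=\theta\nabla u$. Hence
$$\|\theta\|_{L^2(0,T;W^{1,1}(\Omega))}\le c. \tag{4.4}$$
For small $\delta$, we have $|w|\ge\frac12|\ln\delta|$ wherever $\theta\notin[\delta,1/\delta]$. Thus, for every measurable $E\subset Q$,
$$\int_E|R(\theta)|\le\int_E\gamma_\delta+\frac c{|\ln\delta|}. \tag{4.5}$$
In particular, $\partial_t\theta$ is bounded in $L^1(0,T;H^{-2}(\Omega))$.

**Conclusion of the proof.** These estimates hold for $(\theta_n,\chi_n)$ uniformly in $n$. By the Aubin–Lions–Simon lemma [15, Corollary 4], a subsequence converges to some $(\theta,\chi)$ in $L^1(Q)$ and a.e., and weakly or weakly star in the spaces of (4.2).

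Fatou's lemma and (4.3) imply $\theta>0$ a.e. Therefore $\ln\theta_n\to\ln\theta$ a.e. and weakly in $L^2(0,T;V)$, which preserves the boundary condition. Also $R_n(\theta_n)\to R(\theta)$ a.e. This convergence holds in $L^1(Q)$ by (4.5) and Vitali's theorem. We can now pass to the limit in (2.10) and in the weak form (2.13) of (2.9), including the initial conditions. Theorem 2.2 is proved. ∎

## 5. Boundedness

We begin with two lemmas that will also be used in Section 6.

**Lemma 5.1.** *For any solution, $\widetilde\chi(t):=\chi(t)-S(t)\chi_0$ satisfies*
$$\partial_t\widetilde\chi\in L^p(0,T;H)\ \text{ for all }p<\infty,\qquad|\partial_t\chi|\le c/t+|\partial_t\widetilde\chi|. \tag{5.1}$$
*Moreover, for $\tau\in(0,T)$, and also for $\tau=0$ if $\chi_0\in W$,*
$$\partial_t\chi\in L^p(\tau,T;H)\ \text{ for all }p<\infty,\qquad\nabla\chi\in L^\infty(\tau,T;L^4(\Omega)). \tag{5.2}$$

*Proof.* The forcing term in (2.10) belongs to $L^\infty(0,T;H)$ and $\chi_0$ is bounded. So (5.1) follows from maximal regularity and (2.18). From $\|\nabla v\|_4\le c\|\nabla v\|_2^{1/4}\|v\|_W^{3/4}$ we obtain $\|\nabla S(t)v\|_4\le ct^{-7/8}\|v\|_2$. Duhamel's formula then gives $\nabla\widetilde\chi\in L^\infty(0,T;L^4(\Omega))$. Finally, $S(t)\chi_0$ is bounded in $W$ for $t>\tau$. ∎

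Let $D=B\times(t',t'')$ be a bounded open cylinder. We denote by $\mathcal V$ the space $L^\infty(t',t'';L^2(B))\cap L^2(t',t'';H_0^1(B))$.

**Lemma 5.2.** *Let $f=f_1+f_2\ge1$ in $D$, where $f_i\in L^{p_i}(t',t'';L^{q_i}(B))$ with subcritical exponents. Let $N\ge1$ bound both norms, and let $\Lambda\ge1$. Suppose that measurable sets $A_n\subset D$ and functions $v_n\in\mathcal V$ satisfy*
$$v_n\ge2^{-n-1}\ \text{ on }A_{n+1},\qquad\|v_n\|_{\mathcal V}^2\le\Lambda4^n\int_{A_n}f\qquad(n\ge0).$$
*There are $\mu>0$, depending only on the exponents, and $\varepsilon>0$, depending also on $D$, such that $(N\Lambda)^\mu|A_0|\le\varepsilon$ implies $|A_n|\to0$.*

*Proof.* The space $\mathcal V$ embeds in $L^r(t',t'';L^s(B))$ if $r\ge2$, $2\le s\le6$ and $2/r+3/s\ge3/2$ [11, Chapter II, §3]. By subcriticality, there is $\kappa>0$ such that this applies to $(r,s)=2(1+\kappa)(p_i',q_i')$ for $i=1,2$. For $Y_n:=\int_{A_n}f$, Hölder's inequality gives
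$$Y_{n+1}\le\int_Df\,|2^{n+1}v_n|^{2+2\kappa}\le cN\Lambda^{1+\kappa}16^{(1+\kappa)n}Y_n^{1+\kappa}.$$
By [11, Chapter II, Lemma 5.6], $Y_n\to0$ if $(N\Lambda^{1+\kappa})^{1/\kappa}Y_0$ is small enough. Now $|A_n|\le Y_n$ and $Y_0\le cN|A_0|^{1/r_0}$, where $r_0:=\max_i\{p_i',q_i'\}$. Take $\mu=r_0(1+1/\kappa)$. ∎

**A local estimate.** Suppose first that $\theta_0\in L^\infty(\Omega)$. We claim that
$$\int_{\Omega\cap B_\rho(x_0)}\theta(t)^2\le c\rho^3\quad\text{for }x_0\in\Omega\text{ and }0<t\le\rho^2\le T. \tag{5.3}$$
Set $\phi(x):=e^{-|x-x_0|/\rho}$, so that $|\nabla\phi|\le\phi/\rho$ and $\int_\Omega\phi\le c\rho^3$. Multiplying (2.10) by $\phi\chi$ and using Young's inequality, we find
$$\int_{Q_t}\phi|\nabla\chi|^2\le c\rho^3+c\int_{Q_t}\phi\,\theta. \tag{5.4}$$

Let $k:=\max\{\theta^*,\|\theta_0\|_\infty\}$, $z:=\theta-G(\chi)$ and $\zeta:=(z-k)^+$. Since $G\ge0$, the function $\zeta$ vanishes at $t=0$, and $\theta>k\ge1$ where $\zeta>0$. The truncation $\zeta_m:=\min\{\zeta,m\}$ is a Lipschitz function of $(u,G(\chi))$ and belongs to $L^2(0,T;V_0)$. On $\{0<\zeta<m\}$,
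$$\nabla u\cdot\nabla\zeta_m=\theta|\nabla u|^2-\nabla u\cdot\nabla G(\chi)\ge\tfrac12|\nabla u|^2-c|\nabla\chi|^2 .$$
Apply Lemma 3.2 to (2.9) with $\eta=\phi$, $\omega=1$, $j(0)=0$ and $j'(r)=[r-k]_0^m$. Letting $m\to\infty$, we obtain
$$\frac12\int_\Omega\phi\,\zeta(t)^2+\frac12\int_{Q_t\cap\{\zeta>0\}}\phi|\nabla u|^2\le\int_{Q_t}\phi\Big(c|\nabla\chi|^2+\frac\zeta\rho|\nabla u|+(\lambda\theta+\pi_0)\zeta\Big).$$
Put $Y:=\int_\Omega\phi\zeta^2$ and $a:=\|\phi^{1/2}\pi_0\|_2$. By (2.14) and Hölder's inequality,
$$\int_0^{\rho^2}a\le c\rho^{\frac32+2-\frac2p-\frac3q}\le c\rho^{3/2}.$$
We absorb the term with $\nabla u$, and use (5.4), $\theta\le\zeta+c$ and $2Y^{1/2}\le\rho^{3/2}+\rho^{-3/2}Y$. The result is
$$Y(t)\le c\rho^3+c\int_0^t(\rho^{-2}+\rho^{-3/2}a)\,Y\qquad(t\le\rho^2).$$
The coefficient of $Y$ has integral at most $c$ over $(0,\rho^2)$. The Gronwall lemma proves (5.3).

**The De Giorgi type procedure.** Now let $\theta_0$ be any datum satisfying (2.6). Fix $x_0\in\Omega$ and $\rho\in(0,\sqrt T]$. For a function $g$ on $Q$, write $\widehat g(x,t):=g(x_0+\rho x,\rho^2t)$, extended by zero outside the rescaled domain. On $D:=B_1\times(1/2,1)$, set
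$$f:=1+\widehat\theta+\rho^2\big|\widehat{\partial_t\widetilde\chi}\big|+\rho^2\widehat\pi_0,\qquad N:=1+\sup_{1/2<t<1}\|\widehat\theta(t)\|_{L^2(B_1)} .$$
The map $g\mapsto\rho^2\widehat g$ multiplies an $L^p(L^q)$ norm by at most $\rho^{2-2/p-3/q}$. For subcritical pairs this factor is bounded. Hence $f$ is a sum of two functions whose norms, for the subcritical pairs $(8,2)$ and $(p,q)$, are at most $cN$. By (2.4) and (5.1), the right-hand side of the rescaled equation (4.1) is at most $cf$ on $D\cap\{\widehat\theta>\theta^*\}$.

For $k\ge\ln\theta^*$, let $\zeta_k:=[\ln\widehat\theta-k]_0^1$, again extended by zero. Let $j$ be the convex function with $j(0)=0$ and $j'(\widehat\theta)=\zeta_k$. Define $U:=\int_k^{\ln\widehat\theta}[s-k]_0^1\,ds$. Then $U$ vanishes on the rescaled boundary, and
$$\nabla U=\zeta_k\nabla\ln\widehat\theta,\qquad\tfrac12\zeta_k^2\le j(\widehat\theta),\qquad0\le U,\ j(\widehat\theta)\le\widehat\theta\,\mathbf 1_{\{\widehat\theta>e^k\}} .$$

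For $K\ge\ln\theta^*$, define
$$k_n:=K+1-2^{-n},\quad D_n:=B_{1/2+2^{-n-1}}\times(\tfrac34-2^{-n-2},1),\quad A_n:=D_n\cap\{\widehat\theta>e^{k_n}\}.$$
Choose smooth functions $0\le\eta_n\le1$ that equal one on $D_{n+1}$, vanish outside $D_n$ for $t<1$, and satisfy $|\partial_t\eta_n|+|\nabla\eta_n|^2+|\Delta\eta_n|\le c4^n$. Apply Lemma 3.2 in the rescaled variables, with weight $\eta_n^2$, $\omega=1$ and $k=k_n$. The diffusion term equals
$$\iint\eta_n^2|\nabla\zeta_{k_n}|^2-\iint U\Delta(\eta_n^2).$$
Since $1+\widehat\theta\le f$, we deduce that
$$\|\eta_n\zeta_{k_n}\|_{\mathcal V}^2\le c4^n\int_{A_n}f .$$
Moreover, $\eta_n\zeta_{k_n}\ge2^{-n-1}$ on $A_{n+1}$ and $|A_0|\le e^{-2K}N^2$. Lemma 5.2 therefore applies if $e^K=cN^{1+\mu/2}$ with $c$ large.

**Conclusion of the proof.** In the original variables, we have shown that
$$\theta\le cN^{1+\mu/2}\quad\text{a.e. in }(\Omega\cap B_{\rho/2}(x_0))\times(\tfrac34\rho^2,\rho^2).$$
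Countably many such sets cover $Q$. By (4.2), $N\le c\rho^{-3/2}$, which proves the first assertion of Theorem 2.3. If $\theta_0$ is bounded, (5.3) gives $N\le c$, which proves the second. ∎

## 6. Strict positivity

We treat the two assertions of Theorem 2.4 together. In the first case we fix $\tau\in(0,T/2)$. In the second case we take $\tau=0$ and, decreasing $\theta_*$ if necessary, assume $\theta_0\ge\theta_*$. We may also suppose that $q\le2$ in (2.15). Constants in this section may depend on $\tau$.

**A change of unknown.** By (2.10),
$$\partial_tG(\chi)=\Delta G(\chi)+h,\qquad h:=-G''(\chi)|\nabla\chi|^2-G'(\chi)\big(F'(\chi)+G'(\chi)\theta\big)\in L^1(Q).$$
Let $\psi(x):=-x_1^2/2$, let $M>0$ be a constant to be chosen, and put
$$\omega:=e^{-G(\chi)-M\psi},\qquad y:=\theta/\omega .$$
Since $-\Delta\psi=1$, equation (4.1) becomes
$$\partial_t\theta-\Delta\ln y=R(\theta)+h+M. \tag{6.1}$$
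Where $\theta\le\theta_*$, we have $R(\theta)+h\ge-g$, with $g:=\pi_1+c(1+|\nabla\chi|^2)$. By (5.2), $g\in L^\infty(\tau,T;L^q(\Omega))$. Hence
$$\|(g(t)-M)^+\|_{3/2}^{3/2}\le M^{\frac32-q}\|g(t)\|_q^q\le cM^{\frac32-q}\quad\text{for a.e. }t>\tau. \tag{6.2}$$

**Estimate of negative powers.** Fix $\alpha\ge2$. Let $M_\Omega$ be such that $\|Z\|_6^2\le M_\Omega(1+\|\nabla Z\|_2^2)$ whenever $Z-1\in V_0$, and put $\delta:=1/(\alpha M_\Omega)$. By (6.2), we can fix $M$ so that $\|(g(t)-M)^+\|_{3/2}\le\delta$ for a.e. $t>\tau$. Then choose $k\ge0$ with $e^{-k}\omega\le\theta_*$.

Define $j$ and $Z$ by
$$j(e^{-k})=0,\qquad j'(r)=1-\big([e^kr]_{e^{-m}}^1\big)^{-\alpha},\qquad Z:=\big([e^ky]_{e^{-m}}^1\big)^{-\alpha/2}.$$
Thus $j'(y)=1-Z^2$. This function vanishes where $\theta\ge\theta_*$ and belongs to $L^2(0,T;V_0)$. Direct computation gives
$$\nabla\ln y\cdot\nabla j'(y)=\frac4\alpha|\nabla Z|^2,\qquad(R(\theta)+h+M)\,j'(y)\le(g-M)^+Z^2,$$
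$$0\le j(y)\le j(y)-yj'(y)=\int_y^\infty rj''(r)\,dr\le2Z^{2-2/\alpha}.$$

Apply Lemma 3.2 to (6.1) with this $j$ and $\omega$. We take $\eta(t)=((t-\tau)^+)^\alpha$ if $\tau>0$, and $\eta=1$ if $\tau=0$. In both cases the initial term vanishes and $0\le\eta'\le\alpha\eta^{1-1/\alpha}$. Also $|\partial_t\omega|\le c_\alpha|\partial_t\chi|$. It follows that
$$\frac4\alpha\int_Q\eta|\nabla Z|^2\le\int_Q\eta\,(g-M)^+Z^2+c_\alpha\int_Q(\eta'+\eta|\partial_t\chi|)Z^{2-2/\alpha}.$$
The definition of $\delta$ and the Hölder and Young inequalities give
$$\begin{aligned}4\delta\int_\tau^T\eta\|Z\|_6^2&\le c_\alpha+\delta\int_\tau^T\eta\|Z\|_6^2+c_\alpha\int_\tau^T(1+\|\partial_t\chi\|_2)\big(\eta\|Z\|_6^2\big)^{1-1/\alpha}\\&\le c_\alpha+2\delta\int_\tau^T\eta\|Z\|_6^2+c_\alpha\int_\tau^T\|\partial_t\chi\|_2^\alpha .\end{aligned}$$
The last integral is finite by (5.2). Letting $m\to\infty$, we get $\int_Q\eta\,\theta^{-\alpha}\le c_\alpha$. If $\tau>0$, we apply this with $\tau/2$ in place of $\tau$. In both cases,
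$$\int_\tau^T\!\!\int_\Omega\theta^{-\alpha}\le c_\alpha\quad\text{for every }\alpha\ge2. \tag{6.3}$$

**Conclusion of the proof.** For $k\ge-\ln\theta_*$, put $\zeta_k:=[-u-k]_0^1$. Let $j$ be the convex function with $j(1)=0$ and $j'(\theta)=-\zeta_k$. Then
$$\tfrac12e^{-k-1}\zeta_k^2\le j(\theta)\le\mathbf 1_{\{u<-k\}} .$$
Let $D:=\Omega\times(\tau,T)$ and, for $K\ge-\ln\theta_*$, set
$$k_n:=K+1-2^{-n},\qquad t_n:=(2-2^{-n})\tau,\qquad A_n:=\{t>t_n,\ u<-k_n\}.$$
If $\tau>0$, let $\eta_n(t)$ increase linearly from $0$ to $1$ on $[t_n,t_{n+1}]$ and be constant on either side. If $\tau=0$, let $\eta_n=1$. Lemma 3.2, applied to (4.1) with weight $\eta_n^2$ and $\omega=1$, yields
$$\|\eta_n\zeta_{k_n}\|_{\mathcal V}^2\le ce^K2^n\int_{A_n}(1+|\partial_t\chi|+\pi_1).$$
This is the setting of Lemma 5.2, with the subcritical pairs $(8,2)$ and $(\infty,q)$, with $N\le c$ and $\Lambda=ce^K$. By (6.3), $|A_0|\le c_\alpha e^{-\alpha K}$. Choose first $\alpha>\mu$ and then $K$ large. We obtain $\theta\ge e^{-K-1}$ a.e. in $\Omega\times(2\tau,T)$, which proves Theorem 2.4. ∎

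## 7. Uniqueness

The proof of Theorem 2.5 uses one linear estimate for each equation.

**Lemma 7.1.** *Let $z\in L^\infty(0,T;H)$, $v\in L^2(0,T;V_0)$ and $f\in L^1(Q)$. Let $a,b\ge0$ be measurable, with $v=az$ and $bz\in L^1(Q)$. If $\partial_tz-\Delta v+bz=f$, then*
$$\|z(t)\|_1\le\|z(0)\|_1+\int_{Q_t}|f|\quad\text{for every }t\in[0,T].$$

*Proof.* Fix $t>0$, $\varphi^0\in C_c^\infty(\Omega)$ with $|\varphi^0|\le1$, and a smooth function $\widetilde b\ge0$ on $\overline Q$. The function $a_n:=[a]_{1/n}^n$ satisfies
$$a_n^{-1/2}|v-a_nz|\le n^{-1/2}(|v|+|z|).$$
Mollifying $a_n$ and using dominated convergence, we find smooth $\widetilde a_n$ with values in $[1/n,n]$ such that $\widetilde a_n^{-1/2}(v-\widetilde a_nz)\to0$ in $L^2(Q)$. Solve the backward problem
$$\partial_s\varphi+\widetilde a_n\Delta\varphi-\widetilde b\varphi=0\ \text{ in }Q_t,\qquad\varphi=0\ \text{ on }\Gamma,\qquad\varphi(t)=\varphi^0 .$$
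Its solution belongs to $W^{2,1}_p(Q_t)$ for all finite $p$ [11, Chapter IV, Theorem 9.1], and $|\varphi|\le1$ by the maximum principle.

Multiply the equation by $\Delta\varphi$ and observe that $\int_\Omega\widetilde b\varphi\Delta\varphi\le\|\nabla\widetilde b\|_2\|\nabla\varphi\|_2$. The Gronwall lemma bounds $\int_{Q_t}\widetilde a_n|\Delta\varphi|^2$ independently of $n$. By (2.13),
$$\int_\Omega z(t)\varphi^0=\int_\Omega z(0)\varphi(0)+\int_{Q_t}\Big(f\varphi+(v-\widetilde a_nz)\Delta\varphi+(\widetilde b-b)z\varphi\Big).$$
Letting $n\to\infty$ gives
$$\int_\Omega z(t)\varphi^0\le\|z(0)\|_1+\int_{Q_t}|f|+\int_Q|\widetilde b-b||z| .$$
Truncation and mollification of $b$ make the last integral arbitrarily small. Take the supremum over $\varphi^0$. ∎

**Lemma 7.2.** *Let $\chi\in H^1(0,T;H)\cap L^2(0,T;W)$ satisfy $\partial_t\chi-\Delta\chi=g$, with $g\in L^1(0,T;W^{1,1}(\Omega))$. Then, for $t\in[0,T]$ and $\varepsilon\in(0,1]$,*
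$$\int_{Q_t}|\partial_t\chi|\le c\|\chi(0)\|_V+c\ln\frac e\varepsilon\int_{Q_t}|g|+c\,\varepsilon\int_{Q_t}|\nabla g| .$$

*Proof.* For $v\in H\cap W^{1,1}(\Omega)$ and $\varphi\in L^\infty(\Omega)$, symmetry and the Neumann condition give
$$\int_\Omega\varphi\,\Delta S(r)v=\int_\Omega v\,\Delta S(r)\varphi=-\int_\Omega\nabla v\cdot\nabla S(r)\varphi .$$
By (2.18) with $q=\infty$,
$$\|\Delta S(r)v\|_1\le c\min\{r^{-1}\|v\|_1,\ r^{-1/2}\|\nabla v\|_1\}.$$
Using the second bound for $r<\varepsilon^2$ and the first for $r>\varepsilon^2$, we obtain
$$\int_0^T\|\Delta S(r)v\|_1\,dr\le c\ln\frac e\varepsilon\,\|v\|_1+c\,\varepsilon\|\nabla v\|_1. \tag{7.1}$$
Duhamel's formula now gives
$$\partial_t\chi(t)=g(t)+\Delta S(t)\chi(0)+\int_0^t\Delta S(t-s)g(s)\,ds,$$
where the integral converges absolutely in $L^1(Q)$ by (7.1). Integrate and use Fubini's theorem. Then apply (7.1) to $g(s)$, and with $\varepsilon=1$ to $\chi(0)$. ∎

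**Estimate of the difference.** For the two solutions in Theorem 2.5, write $\theta:=\theta_1-\theta_2$, $\chi:=\chi_1-\chi_2$, and
$$d:=\|\theta(0)\|_1+\|\chi(0)\|_V,\qquad y(t):=\sup_{0\le s\le t}\big(\|\theta(s)\|_1+\|\chi(s)\|_2\big).$$
Both $d$ and $y$ are at most $c$, by (4.2). Where $\theta\ne0$, define
$$a:=\frac{\ln\theta_1-\ln\theta_2}{\theta},\qquad b:=\ell-\frac{R(\theta_1)-R(\theta_2)}{\theta},$$
and put $a=b=0$ elsewhere. Then $a\ge0$, $b\ge0$ by (2.16), and $b\theta\in L^1(Q)$. Moreover, $a\theta\in L^2(0,T;V_0)$ and
$$\partial_t\theta-\Delta(a\theta)+b\theta=\ell\theta+G'(\chi_1)\partial_t\chi+\big(G'(\chi_1)-G'(\chi_2)\big)\partial_t\chi_2 .$$
Lemma 7.1 gives
$$\|\theta(t)\|_1\le d+c\int_{Q_t}|\partial_t\chi|+c\int_0^t(\ell+\|\partial_t\chi_2\|_2)\,y. \tag{7.2}$$

Next, $\partial_t\chi-\Delta\chi=g:=g_2-g_1$, where $g_i:=F'(\chi_i)+G'(\chi_i)\theta_i$. We have
$$|g|\le c(1+\theta_2)|\chi|+c|\theta|,\qquad|\nabla g_i|\le c(1+\theta_i)|\nabla\chi_i|+c|\nabla\theta_i| .$$
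Thus (4.2) and (4.4) imply
$$\|g(t)\|_1\le c\,y(t),\qquad\|g(t)\|_2\le c,\qquad\int_Q|\nabla g|\le c. \tag{7.3}$$
By (2.17), for every $\delta>0$,
$$\|\chi(t)\|_2\le d+c\int_0^t(t-s)^{-3/4}y(s)\,ds\le d+c\delta^{1/4}y(t)+c\delta^{-3/4}\int_0^ty. \tag{7.4}$$
Add (7.2) and (7.4), and use Lemma 7.2 with (7.3). The resulting right-hand side is nondecreasing in $t$, so it bounds $y(t)$. Fix $\delta$ small enough to absorb $c\delta^{1/4}y(t)$. Since $\ell+\|\partial_t\chi_2\|_2$ is bounded in $L^1(0,T)$, the Gronwall lemma yields
$$y(t)\le c\Big(d+\varepsilon+\ln\frac e\varepsilon\int_0^ty\Big)\quad\text{for all }t\in[0,T],\ \varepsilon\in(0,1]. \tag{7.5}$$

**Conclusion of the proof.** For $\kappa\in(0,1)$, set
$$P(t):=C_0^{-1}\Big(\kappa+d+\int_0^ty\Big),$$
where $C_0\le c$ is so large that $P\le1$. Choosing $\varepsilon=P(t)$ in (7.5), we get
$$C_0P'=y\le cP\ln(e/P).$$
Hence $\ln(e/P(t))\ge e^{-ct}\ln(e/P(0))$, that is, $P(t)\le e\,(P(0)/e)^{e^{-ct}}$. Since $P\ln(e/P)\le cP^{1/2}$, letting $\kappa\to0$ gives
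$$y(T)\le c\,d^{\sigma_0},\qquad\sigma_0:=\tfrac12e^{-cT}.$$
Finally, (7.3) and interpolation give $\|g(t)\|_{3/2}\le c\,y(T)^{1/3}$. By (2.17)–(2.18),
$$\|\chi(t)\|_V\le cd+c\int_0^t(t-s)^{-3/4}\|g(s)\|_{3/2}\,ds\le c\,d^{\sigma_0/3}.$$
Theorem 2.5 follows with $\sigma=\sigma_0/3$. ∎

## 8. Counterexamples

In the first three examples, $F=G=0$, $\chi$ is constant, and $0\in\Omega$. In the first two, we prescribe $\theta$ and define $R:=\partial_t\theta-\Delta\ln\theta$, independent of the temperature variable. The boundary and initial data are the traces of $\theta$, which are smooth and positive.

**Critical integrability.** Put $s:=T-t+|x|^2$ and $L:=\ln(A/s)$, with $A$ so large that $L\ge e$ in $Q$. For both $\theta=\ln L$ and $\theta=1/L$, differentiation gives
$$|R|\le\frac c{sL}\in L^{5/2}(Q)\cap L^\infty(0,T;L^{3/2}(\Omega)).$$
The first temperature is unbounded, and the second tends to zero at $(0,T)$. So Theorem 2.3 fails for $p=q=5/2$, and Theorem 2.4 fails for $q=3/2$.

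**Time integrability of the sink.** Take $\theta=T-t+e^{-1/|x|}$. Then
$$|R|\le1+c|x|^{-4}e^{-1/|x|}/\theta\le c\big(1+|\ln(T-t)|^4\big).$$
For the second inequality, distinguish whether $e^{-1/(2|x|)}$ is smaller or larger than $T-t$. Thus $R\in L^p(0,T;L^\infty(\Omega))$ for all finite $p$, but $\theta$ tends to zero at $(0,T)$. No finite time exponent suffices in (2.15).

**Nonuniqueness.** Let $\varphi>0$ be a first Dirichlet eigenfunction, with eigenvalue $\lambda_1$, and set
$$R(x,t,r):=\Big(\lambda_1+\frac{2r}t\Big)\min\{(\ln r)^+,\,t^2\varphi(x)\}.$$
Then $0\le R\le c(1+r)$, and the inequality in (2.16) holds on $(0,+\infty)$ with $\ell(t)=c/t$. Both $\theta=1$ and $\theta=e^{t^2\varphi}$ are solutions with $\theta_0=\theta_\Gamma=1$. The integrability of $\ell$ therefore cannot be dropped.

**An initial layer.** We finally show that the lower bound can fail near $t=0$ if $\chi_0$ only satisfies (2.6). Take the second order transition model of [3], with
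$$F(\chi)=\frac{\chi^4}4-\frac{\chi^2}2,\quad G(\chi)=\frac{\chi^2}2,\quad[\chi_*,\chi^*]=[-1,1],\quad R=0,\quad\theta_0=\theta_\Gamma=\frac18 .$$
For large $k$, let $r_k:=2^{-k}$, $\varepsilon_k:=r_k^{5/4}$ and $t_k:=r_k\varepsilon_k$. Choose disjoint balls $B_{3r_k}(a_k)\subset\Omega$. Let $0\le\phi_k\le1$ be cutoffs supported in these balls, equal to one on $B_{2r_k}(a_k)$, with $|\nabla\phi_k|\le c/r_k$. Define
$$\chi_0(x):=\sum_k\phi_k(x)\sin(x_1/\varepsilon_k).$$
Since $\sum_kr_k^3\varepsilon_k^{-2}<\infty$, we have $\chi_0\in V$. The solution is unique by Corollary 2.6, and $\theta$ is bounded by Theorem 2.3.

For $\xi\in B_{r_k}(a_k)$, the comparison principle in $B_{r_k}(\xi)$ gives
$$\big|\chi(x,t)-e^{-t/\varepsilon_k^2}\sin(x_1/\varepsilon_k)\big|\le2r_k^{-2}(|x-\xi|^2+6t)+ct .$$
Taking $x=\xi$ and $t=t_k$, we see that $\sup_{B_{r_k}(a_k)}|\chi(t_k)|\to0$.

Suppose that $1/\theta$ were bounded near $t=0$. Test (2.9) with $\varphi_k(x):=r_k^{-3}\varphi((x-a_k)/r_k)$, where $0\le\varphi\in C_c^\infty(B_1)$ has integral one. Since $\ln\theta$ would be bounded,
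$$\int_\Omega\theta(t_k)\varphi_k=\frac18+\frac12\int_\Omega\big(\chi(t_k)^2-\chi_0^2\big)\varphi_k+O(t_k/r_k^2)\longrightarrow\frac18-\frac14<0 .$$
This is impossible. Some regularity of $\chi_0$ beyond (2.6) is therefore needed in the second assertion of Theorem 2.4.
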